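\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\scrN}{\mathcal N}
\newcommand{\scrM}{\mathcal M}
\newcommand{\Nho}{\scrN^h_\Omega}
\newcommand{\Nf}{\scrN^f_{\ell_2}}
\newcommand{\Haus}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\append}{\mathbin{{}^\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\DeclareMathOperator{\Con}{Con}
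\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KG}{KG}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=*}

\title{When the covering number of a Davies--Rogers measure can exceed its uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal I$ and $\mathcal J$ be the $\sigma$-ideals given by two sequences of finite set systems.
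We prove that $\operatorname{cov}(\mathcal I)\le\operatorname{non}(\mathcal J)$ holds along every subsequence, in every forcing extension, if and only if an associated finite guessing game can be won with a bounded number of guesses.
This determines the classes of graphs all of whose Davies--Rogers Hausdorff measures satisfy $\operatorname{cov}\le\operatorname{non}$ in every forcing extension.
For suitable Kneser graphs we force $\aleph_1=\operatorname{non}(\mathcal N^h_\Omega)<\operatorname{cov}(\mathcal N^h_\Omega)=\mathfrak c$ with $\mathfrak c$ arbitrarily large, which answers a question of Goto.
We also show that, for every non-doubling gauge, the Hausdorff null ideal of Hilbert space has additivity $\aleph_1$ and cofinality $\mathfrak c$, and some compact set of infinite measure has no subset of finite positive measure.
\end{abstract}

\section{Introduction}

Rothberger's inequalities $\cov(\scrN)\le\non(\scrM)$ and $\cov(\scrM)\le\non(\scrN)$ for the null and meager ideals \cite{rothberger} come from a Borel subset of the plane with null vertical sections and comeager horizontal sections.
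Goto \cite{goto-add} recently found Hausdorff measures for which this argument works with the same ideal on both sides.
For these measures, $\ZFC$ proves that the covering number is at most the uniformity.
The random and Cohen models show that neither $\scrN$ nor $\scrM$ has this property.
What makes such an inequality provable?
We give a necessary and sufficient finite condition for ideals built from finite set systems, when the inequality is required along all subsequences.

Goto's measures come from the construction of Davies and Rogers \cite{daviesrogers}.
Call a finite graph \emph{admissible} if, whenever its vertices are given nonnegative weights, some independent set carries at least a quarter of the total weight.
Suppose that $G_n$ are admissible graphs whose chromatic numbers satisfy
\begin{equation}\label{eq:dr}
  \chi(G_n)>M_n,\qquad\text{where }M_0=1,\quad M_{n+1}=2|G_n|.
\end{equation}
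The construction gives a metric on $\Omega=\prod_nG_n$ and a gauge $h$ such that $\Haus^h_\Omega(\Omega)=\infty$ and $\Haus^h_\Omega$ takes no finite positive value.
We call $\Haus^h_\Omega$ a \emph{Davies--Rogers measure} and write $\Nho$ for its null ideal.
It is \emph{built from} a class $\mathcal G$ if every $G_n$ belongs to $\mathcal G$.

In \cite{goto-notes}, Goto placed $\cov(\Nho)$ below both $\non(\scrN)$ and $\non(\scrM)$, and asked whether $\non(\Nho)<\cov(\Nho)$ is consistent \cite[Question~24(4)]{goto-notes}.
Using the tournaments of \cite{girao}, he then proved $\cov(\Nho)\le\non(\Nho)$ for one choice of graphs.
He left open whether this holds for every choice \cite[Theorem~14 and Remark~15]{goto-add}.

A \emph{system} $\bX$ is a nonempty finite set $X$ with a family of \emph{small} subsets which covers $X$ and is closed under subsets.
Let $\chi(\bX)$ be the least number of small sets covering $X$.
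A graph is regarded as a system whose small sets are the independent sets.
For systems $\bX,\bY$ and $k\ge1$, a \emph{guess} in $X^k\times Y^k$ is a set of one of the forms
\[
  \{(x,y):x_i\in F(x\restrict i,\,y)\},\qquad
  \{(x,y):y_i\in F(x,\,y\restrict i)\},
\]
where $i<k$ and $F$ is a function whose values are small subsets of $X$ or of $Y$, respectively.
Put
\[
  \gamma(\bX,\bY)=\min\{k\ge1:X^k\times Y^k\text{ is covered by $k$ guesses}\},
  \qquad \gamma(G)=\gamma(G,G).
\]
This describes a hat guessing game (compare \cite{hats}) with two teams.
Each player sees the whole other team and the earlier members of his own, and someone must name a small set containing his own hat.

\begin{thm}\label{thm:dr}
Let $\mathcal G$ be a class of admissible graphs with unbounded chromatic numbers.
\begin{enumerate}
\item If $\gamma$ is bounded on $\mathcal G$, then $\cov(\Nho)\le\non(\Nho)$ for every Davies--Rogers measure built from $\mathcal G$.
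\item If $\gamma$ is unbounded on $\mathcal G$, then some Davies--Rogers measure built from $\mathcal G$ has the following property.
Under $\CH$, for every regular $\kappa=\kappa^{\aleph_0}>\aleph_1$, a proper cardinal-preserving poset forces
\[
  \aleph_1=\frakd=\non(\Nho)<\cov(\Nho)=\frakc=\kappa.
\]
\end{enumerate}
\end{thm}

The graphs used in \cite{goto-add} have $\gamma\le6$, while $\gamma$ is unbounded on the Kneser graphs $\KG(3m,m)$.
So the inequality of \cite{goto-add} is not provable for all choices of graphs.

\begin{cor}\label{cor:kneser}
If $\ZFC$ is consistent, then so is $\non(\Nho)<\cov(\Nho)$ for a Davies--Rogers measure built from Kneser graphs.
\end{cor}

The criterion is not particular to graphs.
For a sequence of systems $\bar\bX=\seq{\bX_n:n<\omega}$ and a sequence $c$ of positive integers, let $\I_c(\bar\bX)$ be the $\sigma$-ideal generated by the sets
\begin{equation}\label{eq:generator}
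  \Bigl\{x\in\prod_nX_n:(\exists^\infty n)\ x(n)\in A(n)\Bigr\},
\end{equation}
where each $A(n)$ is a union of $c(n)$ small sets.
We omit $c$ when it is constantly $1$.
If $\chi(\bX_n)\to\infty$, then $\I(\bar\bX)$ is proper.
The covering numbers of these ideals include the localization and anti-localization cardinals $\mathfrak v^\forall_{D,g}$ and $\frakc^\exists_{D,g}$.

\begin{thm}\label{thm:main}
Suppose that $\chi(\bX_n)\to\infty$ and $\chi(\bY_n)\to\infty$.
The following are equivalent.
\begin{enumerate}
\item $\sup_n\gamma(\bX_n,\bY_n)<\infty$.
\item In every forcing extension, $\cov(\I(\bar\bX\restrict a))\le\non(\I(\bar\bY\restrict a))$ for all infinite $a\subseteq\omega$.
\item In every forcing extension, $\cov(\I(\bar\bY\restrict a))\le\non(\I(\bar\bX\restrict a))$ for all infinite $a\subseteq\omega$.
\end{enumerate}
\end{thm}

The implication from (1) is Rothberger's argument applied to finite sequential compositions, in the sense of \cite{blass}; see \cite{zapletal} for the related Fubini properties of ideals.
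The converse says that, in this setting, no other argument is ever needed, and that an inequality always comes with its dual.

The main work is a forcing which uses nothing about the systems except that $\gamma$ is large.
It is a lim inf creature forcing with halving \cite{rs}, and our proofs of pure decision and of the reading of names follow \cite{ks-decisive,ks-halving,fgks}.
In \cite{ks-decisive}, a product of creatures is homogenized by means of an extra hypothesis called decisiveness.
Arbitrary systems provide no such hypothesis.
We instead keep one joint set of possible values for many players, and let the generic reals occupy these players in an undetermined increasing way.
Ramsey's theorem removes the dependence on which players are occupied.

We finally turn to the other two invariants.
For a continuous doubling gauge $f$, the results of Howroyd \cite{howroyd} and Fremlin \cite[534B]{fremlin} show that an analytic space of positive $\Haus^f$-measure has a subset of finite positive measure, and that its null ideal has the additivity and cofinality of $\scrN$; see \cite[Section~1]{goto-add}.
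Goto proved that $\add(\Nho)$ can be larger than $\add(\scrN)$ and that $\cof(\Nho)$ can be smaller than $\cof(\scrN)$ \cite{goto-add}.
In Hilbert space the opposite deviation is possible, for every gauge that is not doubling.

\begin{thm}\label{thm:hilbert}
Let $f$ be a gauge which is not doubling.
\begin{enumerate}
\item $\add(\Nf)=\aleph_1$ and $\cof(\Nf)=\frakc$.
\item Some compact $K\subseteq\ell_2$ with $\Haus^f(K)=\infty$ has no subset of finite positive $\Haus^f$-measure.
\end{enumerate}
\end{thm}

Thus, among continuous gauges, the doubling condition is necessary as well as sufficient for Howroyd's conclusion.
If $\add(\scrN)>\aleph_1$, the same is true for the equality of additivities.

\section{Guesses}

For $S\subseteq X^k\times Y^k$, let $\|S\|$ be the least number of guesses covering $S$.
This function is monotone and subadditive.
The preimage of a guess under the projection $X^{k+1}\times Y^{k+1}\to X^k\times Y^k$ is a guess, so $\|X^k\times Y^k\|$ is nonincreasing in $k$.
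Hence
\begin{align}
  k\ge\gamma(\bX,\bY)&\quad\Longrightarrow\quad\|X^k\times Y^k\|\le k,\label{eq:up}\\
  1\le K\le k<\gamma(\bX,\bY)&\quad\Longrightarrow\quad\|X^K\times Y^K\|>k.\label{eq:down}
\end{align}
Also $\gamma(\bX,\bY)=\gamma(\bY,\bX)\le\chi(\bX)$.

\begin{prop}\label{prop:zfc}
Suppose that $\gamma(\bX_n,\bY_n)\le k$ for infinitely many $n$.
If $\I\supseteq\I(\bar\bX)$ and $\J\supseteq\I(\bar\bY)$ are proper $\sigma$-ideals, then $\cov(\I)\le\non(\J)$.
\end{prop}

\begin{proof}
By \eqref{eq:up}, for each $n$ in an infinite set $a$ we can fix $k$ guesses covering $X_n^k\times Y_n^k$.
Let $x\in(\prod_nX_n)^k$, $y\in(\prod_nY_n)^k$ and $i<k$.
For $n\in a$, evaluate at $(x(n),y(n))$ the functions $F$ of those guesses which concern the $i$th $X$-coordinate, and let $A(n)$ be the union of their values.
Put $A(n)=\varnothing$ for $n\notin a$.
The resulting set \eqref{eq:generator} belongs to $\I$ and depends only on $x\restrict i$ and $y$.
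Denote it by $A_i(x\restrict i,y)$, and define $B_i(x,y\restrict i)\in\J$ symmetrically.
Since some coordinate is guessed correctly infinitely often,
\begin{equation}\label{eq:cover}
  (\exists i<k)\quad x_i\in A_i(x\restrict i,y)\ \lor\ y_i\in B_i(x,y\restrict i).
\end{equation}

Suppose that $Y^*\notin\J$ and $|Y^*|<\cov(\I)$.
As $Y^*$ is infinite, we can successively choose
\[
  x_i\notin\bigcup_{y\in(Y^*)^k}A_i(x\restrict i,y)\qquad(i<k).
\]
Then successively choose $y_i\in Y^*\setminus B_i(x,y\restrict i)$.
This contradicts \eqref{eq:cover}.
\end{proof}

Suppose that $R$ is a relation on a graph $G$ with $uRv\lor vRu$ and $\chi(G[R(u)])\le r$ for all $u,v$, as in \cite[Lemma~12]{goto-add}.
Then $G\times G$ is covered by $2r$ guesses, so $\gamma(G)\le2r$.
This is the case of one player on each team.

\begin{rmk}
For general systems, one player on each team is not enough.
Let $c\ge2$ and $|X|=c^2$, and call the sets of size at most $c$ small.
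Let $Y=[X^2]^{\le c^2}$, and call a subset of $Y$ small if its members all omit a common pair.
Three guesses cover $X^2\times Y^2$: the set $y_0$ omits $(x_0,x_1)$; the section of $y_0$ at $x_0$ has more than $c$ points; or that section has at most $c$ points and contains $x_1$.
So $\gamma(\bX,\bY)\le3$.

On the other hand, $k$ guesses do not cover $X\times Y$ if $c\ge2k^2$.
Fix $X'\subseteq X$ of size $kc+1$.
By including at most $k(kc+1)\le c^2$ pairs, we obtain a $y$ which avoids the guesses about the $Y$-coordinate for all $x\in X'$.
Some $x\in X'$ avoids the remaining guesses.
\end{rmk}

\section{The forcing}\label{sec:forcing}

Fix sequences of systems $\bar\bX,\bar\bY$ and positive integers $c(n)$.
Put
\begin{gather*}
  b_n=|X_n|+|Y_n|,\qquad s_n=\sum_{i\le n}c(i)+\sum_{i<n}b_i,\qquad P_0=1,\\
  L_n=2^{s_nP_n},\qquad R_n=L_n^{\,n},\qquad U_n=2^{R_n},\qquad P_{n+1}=P_nb_n^{U_n}.
\end{gather*}
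Let $r_{n,0}=U_n$.
Using Ramsey's theorem, let $r_{n,j+1}$ be the least integer above $r_{n,j}$ such that $r_{n,j+1}\to(r_{n,j})^m_{L_n}$ for all $m\le U_n$.
Set
\[
  K_n=r_{n,R_n},\qquad B_n=2L_n^{2^{K_n}},\qquad Z_n=X_n^{K_n}\times Y_n^{K_n}.
\]
In this section and the next we assume
\begin{equation}\label{eq:growth}
  \gamma(\bX_n,\bY_n)>B_n^{R_n}\qquad(n<\omega).
\end{equation}
The right side depends only on $c(0),\dots,c(n)$ and $b_0,\dots,b_{n-1}$.
Since $K_n\le B_n^{R_n}$, we have $\|Z_n\|>B_n^{R_n}$ by \eqref{eq:down}.

Let $\kappa,\lambda$ be regular uncountable cardinals.
Let $\Lambda$ be the linear order consisting of a copy $\Lambda_0$ of $\kappa$ followed by a copy $\Lambda_1$ of $\lambda$.
For $z=(x,y)\in Z_n$, a finite $u\subseteq\Lambda$ and $e:u\to K_n$, define a function $z\circ e$ on $u$ by
\[
  (z\circ e)(\xi)=
  \begin{cases}
    x_{e(\xi)},&\xi\in\Lambda_0,\\
    y_{e(\xi)},&\xi\in\Lambda_1.
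  \end{cases}
\]

\begin{defi}
For a finite $u\subseteq\Lambda$, $S\subseteq Z_n$ and $H\subseteq K_n$, the \emph{rank} of $(u,S,H)$ is the largest integer $j$ with $0\le j\le R_n$ such that
\[
  |u|\le2^{R_n-j},\qquad \|S\|\ge B_n^{\,j},\qquad |H|\ge r_{n,j}.
\]
It is $0$ if there is no such $j$.
An \emph{$n$-creature} is a quadruple $C=(u,S,H,d)$, where $d\ge0$ is a rational number smaller than the rank $j$ of $(u,S,H)$.
Its \emph{width} is $j-d$, its \emph{norm} is $\nor(C)=\log_{L_n}(j-d)$, and
\[
  \val(C)=\{z\circ e:z\in S,\ e:u\to H\text{ strictly increasing}\}.
\]
\end{defi}

Since $|u|\le U_n\le|H|$, we have $1\le|\val(C)|\le b_n^{U_n}$.
Norms are allowed to be negative.

\begin{lem}\label{lem:creature}
Let $C=(u,S,H,d)$ be an $n$-creature of width greater than $1$.
Each of the following can be done while lowering the rank by at most $1$, so that the result is again a creature.
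\begin{enumerate}
\item Given a function on $\val(C)$ with at most $L_n$ values, shrink $S$ and $H$ to make it constant.
\item Remove from $S$ a set covered by $L_n2^{K_n}$ guesses.
\item Replace $u$ by a superset of size at most $\max\{2|u|,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the rank, and let $F$ be the function in (1).
Strictly increasing maps $e:u\to H$ correspond to $|u|$-element subsets of $H$, so there are at most $2^{K_n}$ of them.
Partition $S$ according to the function $e\mapsto F(z\circ e)$.
There are fewer than $B_n$ pieces, so one piece $S'$ has $\|S'\|\ge B_n^{j-1}$.
This piece determines a coloring of $[H]^{|u|}$ with $L_n$ colors.
Take a homogeneous $H'\subseteq H$ of size $r_{n,j-1}$.

For (2), use $L_n2^{K_n}\le B_n/2$ and $B_n^j-B_n/2\ge B_n^{j-1}$.
Part (3) follows from the definition of rank.
\end{proof}

\begin{defi}
A condition $p\in\Q$ consists of a \emph{length} $\ell^p<\omega$, of $n$-creatures
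\[
  p(n)=(u^p_n,S^p_n,H^p_n,d^p_n)\qquad(n\ge\ell^p)
\]
with $u^p_n\subseteq u^p_{n+1}$ and $\nor(p(n))\to\infty$, and of a \emph{trunk} $t^p$.
Put $\supp(p)=\bigcup_nu^p_n$, and $u^p_n=\varnothing$ for $n<\ell^p$.
The trunk is a function on $\{(\xi,n):\xi\in\supp(p)\setminus u^p_n\}$, with $t^p(\xi,n)\in X_n$ for $\xi\in\Lambda_0$ and $t^p(\xi,n)\in Y_n$ for $\xi\in\Lambda_1$.

We put $q\le p$ if $\ell^q\ge\ell^p$, $t^q\supseteq t^p$, and
\begin{enumerate}
\item $u^q_n\cap\supp(p)=u^p_n$, $S^q_n\subseteq S^p_n$, $H^q_n\subseteq H^p_n$ and $d^q_n\ge d^p_n$ for $n\ge\ell^q$;
\item $\seq{t^q(\xi,n):\xi\in u^p_n}\in\val(p(n))$ for $\ell^p\le n<\ell^q$.
\end{enumerate}
\end{defi}

Under (1), the restriction of a member of $\val(q(n))$ to $u^p_n$ belongs to $\val(p(n))$.
Hence the order is transitive.
The creatures $(\varnothing,Z_n,K_n,0)$ have norm $n$ and form the weakest condition.

For $m\ge\ell^p$, put
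\[
  \pos(p,m)=\prod_{\ell^p\le n<m}\val(p(n)),
  \qquad\text{so that}\qquad|\pos(p,m)|\le P_m.
\]
For $\sigma\in\pos(p,m)$, let $p\wedge\sigma$ be the condition of length $m$ obtained by deleting the creatures below $m$ and adding the entries of $\sigma$ to the trunk.
If $q\le p$ has length $m$, then $q\le p\wedge\sigma$ for some $\sigma\in\pos(p,m)$.
It follows that these finitely many conditions are predense below $p$.

Write $q\le_mp$ if $q\le p$, $\ell^q=\ell^p\le m$, and $q(n)=p(n)$ for $\ell^p\le n<m$.
We use two constructions.

\emph{Gluing.}
If $\sigma\in\pos(p,m)$ and $r\le p\wedge\sigma$ has length $m$, then there is $q\le_mp$ with $q\wedge\sigma=r$.
Take the creatures of $p$ below $m$, those of $r$ from $m$ on, and the trunk of $r$ without the entries of $\sigma$.

\emph{Fusion.}
Suppose that $m_0<m_1<\cdots$, that $p_{i+1}\le_{m_i}p_i$, and that $\nor(p_{i+1}(n))\ge i$ for $n\ge m_i$.
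Let $q(n)$ be the eventual value of $p_i(n)$, and let $t^q=\bigcup_it^{p_i}$.
For $\xi\in\supp(p_i)$, we have $\xi\in u^q_n$ if and only if $\xi\in u^{p_i}_n$.
So $q$ is a condition and $q\le_{m_i}p_i$ for all $i$.

\begin{lem}\label{lem:homog}
Let $\ell^p\le m\le m'$, and suppose that $p(n)$ has width greater than $1$ for $m\le n<m'$.
Let $F_n$, $m\le n\le m'$, be functions on $\pos(p,m')$ such that $F_n$ has at most $2^{s_n}$ values and, for $n<m'$, is determined by $F_{n+1}$.
Then we can shrink $S_n$ and $H_n$ for $m\le n<m'$, lowering each rank by at most $1$, so that on the remaining possibilities each $F_n(\sigma)$ depends only on $\sigma\restrict n$.
\end{lem}

\begin{proof}
We use downward induction, the case $n=m'$ being trivial.
Suppose that the levels above $n$ have been treated.
Then $F_{n+1}(\sigma)$, and hence $F_n(\sigma)$, depends only on $\sigma\restrict(n+1)$.
Color $v\in\val(p(n))$ by the function $\tau\mapsto F_n(\tau\append v)$ on $\pos(p,n)$.
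There are at most $2^{s_nP_n}=L_n$ colors, so Lemma~\ref{lem:creature}(1) applies.
\end{proof}

Let $\D\subseteq\Q$ be open and dense.
We say that $p$ \emph{captures} $\D$ at $m$ if $p\wedge\sigma\in\D$ for all $\sigma\in\pos(p,m)$, and that $p$ captures $\D$ if this holds for some $m$.
It then holds for all larger $m$, and every extension of $p$ captures $\D$.
If $p\wedge\sigma$ captures $\D$ for each $\sigma\in\pos(p,m)$, then so does $p$.

Call $r$ \emph{settled} if either $r$ captures $\D$ or no extension of $r$ of the same length does.
An extension of a settled condition of the same length is settled.

\begin{lem}\label{lem:halving}
Suppose that $m\ge\ell^p$ and $\nor(p(n))\ge a+1$ for $n\ge m$.
There is $q\le_mp$ such that $\nor(q(n))\ge a$ for $n\ge m$, and $q\wedge\sigma$ is settled for every $\sigma\in\pos(q,m)$.
\end{lem}

\begin{proof}
Let $r$ have length $m$ and widths $w_n\ge\theta L_n^{a+1}$, where $0<\theta\le1$.
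We find a settled $r'\le r$ of length $m$ with widths at least $\frac\theta2L_n^{a+1}$.

Let $r_0$ be obtained from $r$ by replacing each $d^r_n$ with $d^r_n+w_n/2$.
If no extension of $r_0$ of length $m$ captures $\D$, take $r'=r_0$.
Otherwise, let $r_1$ be such an extension.
Choose $m'$ so that $r_1$ captures $\D$ at $m'$ and $\nor(r_1(n))\ge a+1$ for $n\ge m'$.
Obtain $r'$ from $r_1$ by resetting the last component to $d^r_n$ for $m\le n<m'$.
At these levels the rank of $r_1(n)$ exceeds $d^r_n+w_n/2$, so the new width exceeds $w_n/2$.
We have $r'\le r$.
Moreover, $r'$ captures $\D$, since $\pos(r',m')=\pos(r_1,m')$ and $r'\wedge\tau=r_1\wedge\tau$ for every $\tau$ in this set.

Now go through the members of $\pos(p,m)$ one at a time, applying this step and gluing.
There are at most $P_m$ steps, and $2^{P_m}\le L_n$ for $n\ge m$.
\end{proof}

\begin{lem}\label{lem:pure}
Suppose that $a\ge1$, $m\ge\ell^p$, and $\nor(p(n))\ge a+1$ for $n\ge m$.
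Then some $q\le_mp$ with $\nor(q(n))\ge a$ for $n\ge m$ captures $\D$.
\end{lem}

\begin{proof}
Put $p_0=p$ and $m_0=m$.
Recursively choose increasing $m_i$ with $\nor(p_i(n))\ge a+i+1$ for $n\ge m_i$, and obtain $p_{i+1}\le_{m_i}p_i$ from Lemma~\ref{lem:halving}.
Let $q$ be the fusion.
Its norms from $m$ on are at least $a$, so its widths there are at least $2$, and
\begin{equation}\label{eq:settled}
  q\wedge\sigma\text{ is settled}\qquad(i<\omega,\ \sigma\in\pos(q,m_i)).
\end{equation}

By Lemma~\ref{lem:homog}, for each $i$ we can shrink $q$ on $[m,m_i)$ to a condition $q_i$ such that, for $\sigma\in\pos(q_i,m_i)$, whether $q\wedge\sigma$ captures $\D$ depends only on $\sigma\restrict m$.
At each level there are finitely many choices of $S_n,H_n$.
Hence a subsequence of $\seq{q_i:i<\omega}$ converges levelwise to some $q^*$.
Each width has dropped by at most $1$, so $q^*$ is a condition and $q^*\le_mq$.

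Fix $\tau\in\pos(q,m)$.
It suffices to show that $q\wedge\tau$ captures $\D$.
Choose $r\le q^*\wedge\tau$ in $\D$ whose length is one of the numbers $m_k$.
Then $r\le q\wedge\sigma$ for some $\sigma\in\pos(q^*,m_k)$ extending $\tau$.
By \eqref{eq:settled}, $q\wedge\sigma$ captures $\D$.

Take $i\ge k$ such that $q_i$ agrees with $q^*$ below $m_k$, and extend $\sigma$ to $\sigma'\in\pos(q_i,m_i)$.
Then $q\wedge\sigma'$ captures $\D$.
By the choice of $q_i$, so does $q\wedge\sigma''=q_i\wedge\sigma''$ for every $\sigma''\in\pos(q_i,m_i)$ extending $\tau$.
Thus $q_i\wedge\tau$ captures $\D$.
It extends $q\wedge\tau$ and has the same length $m_0$, so \eqref{eq:settled} finishes the proof.
\end{proof}

\begin{prop}\label{prop:proper}
$\Q$ is proper and $\omega^\omega$-bounding.
Under $\CH$ it is $\aleph_2$-cc.
\end{prop}

\begin{proof}
Given $p_0$ and open dense sets $\D_i$, Lemma~\ref{lem:pure} yields a fusion sequence in which $p_{i+1}$ captures $\D_i$.
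Its fusion $q$ captures every $\D_i$, so each $\D_i$ has a finite subset which is predense below $q$.
This gives bounding.
Suppose that the $\D_i$ list the open dense sets in a countable elementary submodel $N$ containing $\Q$ and $p_0$.
We can choose each $p_i$ in $N$.
The finite predense sets given by the $p_{i+1}$ then lie in $N$, so $q$ is $N$-generic.

Assume $\CH$.
By the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, with an order isomorphism $\pi:\supp(p)\to\supp(q)$ which respects $\Lambda_0,\Lambda_1$, fixes $\supp(p)\cap\supp(q)$ pointwise, and carries $p$ to $q$.
Choose $m$ such that all widths from $m$ on exceed $1$, and choose $\sigma\in\pos(p,m)$.
The trunks of $p\wedge\sigma$ and $q\wedge\pi\sigma$ are compatible.
By Lemma~\ref{lem:creature}(3), their union and the creatures
\[
  (u^p_n\cup u^q_n,\ S^p_n,\ H^p_n,\ d^p_n)\qquad(n\ge m)
\]
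form a common extension of $p$ and $q$.
\end{proof}

\section{Large covering and small uniformity}

Given $\xi\in\Lambda$, there are densely many $q$ such that
\begin{equation}\label{eq:active}
  \xi\in u^q_n\text{ and $q(n)$ has width greater than $1$}\qquad(n\ge\ell^q).
\end{equation}
Indeed, if $\xi$ is already in the support, it is enough to lengthen the trunk.
Otherwise, lengthen it until all widths exceed $2$, add $\xi$ to each remaining creature by Lemma~\ref{lem:creature}(3), and give $\xi$ arbitrary trunk values.
Lengths are unbounded on a generic filter, so the trunks determine reals $g_\xi\in\prod_nX_n$ for $\xi\in\Lambda_0$ and $g_\xi\in\prod_nY_n$ for $\xi\in\Lambda_1$.

Let $\dot A$ be a name for a member of $\prod_n\mathcal P(X_n)$, or a name for a member of $\prod_n\mathcal P(Y_n)$.
We say that $p$ \emph{reads} $\dot A$ if $p\wedge\sigma$ decides $\dot A\restrict n$ whenever $n\ge\ell^p$ and $\sigma\in\pos(p,n)$.

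\begin{lem}\label{lem:reading}
The conditions which read $\dot A$ are dense.
\end{lem}

\begin{proof}
Below any condition there is a $p$ which captures, for every $n$, the set of conditions deciding $\dot A\restrict n$.
By lengthening the trunk, we may assume that all its widths exceed $1$.
Choose increasing $m_n\ge\max\{n,\ell^p\}$ at which these sets are captured.

For each $i$, apply Lemma~\ref{lem:homog} with $m=\ell^p$ and $m'=m_i$, letting $F_n(\sigma)$ be the value of $\dot A\restrict\min\{n,i\}$ decided by $p\wedge\sigma$.
This function has at most $2^{s_n}$ values.
Call the resulting condition $p_i$, and let $q\le p$ be the levelwise limit of a subsequence.

Given $n\ge\ell^p$, take $i\ge n$ such that $p_i$ agrees with $q$ below $m_n$.
For $\sigma\in\pos(q,m_n)$, the value of $\dot A\restrict n$ decided by $q\wedge\sigma$ then depends only on $\sigma\restrict n$.
Hence $q$ reads $\dot A$.
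\end{proof}

\begin{lem}\label{lem:avoid}
Suppose that each $\dot A(n)$ is forced to be a union of $c(n)$ small subsets of $X_n$, and that $p$ reads $\dot A$.
If $\xi\in\Lambda_0$ lies above every member of $\supp(p)\cap\Lambda_0$, then
\[
  p\Vdash(\forall^\infty n)\ \dot g_\xi(n)\notin\dot A(n).
\]
The same holds with $Y_n,\Lambda_1$ in place of $X_n,\Lambda_0$.
\end{lem}

\begin{proof}
Let $q\le p$ satisfy \eqref{eq:active}, and fix $n\ge\ell^q$.
For $\tau\in\pos(p,n)$ and $v\in\val(p(n))$, let $A(\tau,v)$ be the value of $\dot A(n)$ decided by $p\wedge(\tau\append v)$.
For each strictly increasing $e:u^q_n\to H^q_n$, put
\[
  E_{\tau,e}=\bigl\{z=(x,y)\in S^q_n:
     x_{e(\xi)}\in A\bigl(\tau,(z\circ e)\restrict u^p_n\bigr)\bigr\}.
\]
We have $e(\eta)<e(\xi)$ for every $\eta\in u^p_n\cap\Lambda_0$.
So $(z\circ e)\restrict u^p_n$ depends only on $x\restrict e(\xi)$ and $y$, and $E_{\tau,e}$ is covered by $c(n)$ guesses.
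The union of all these sets is therefore covered by
\[
  c(n)P_n2^{K_n}\le L_n2^{K_n}
\]
guesses.
Remove this union from $S^q_n$, for every $n\ge\ell^q$.
By Lemma~\ref{lem:creature}(2), we obtain a condition $r\le q$.

Let $n\ge\ell^q$, and let $\sigma\in\pos(r,n+1)$ have last entry $z\circ e$, where $z=(x,y)\in S^r_n$.
For some $\tau\in\pos(p,n)$, the condition $r\wedge\sigma$ forces
\[
  \dot g_\xi(n)=x_{e(\xi)},\qquad
  \dot A(n)=A\bigl(\tau,(z\circ e)\restrict u^p_n\bigr).
\]
As $z\notin E_{\tau,e}$, it forces $\dot g_\xi(n)\notin\dot A(n)$.
Thus $r$ forces this for all $n\ge\ell^q$, and the first assertion follows by density.
For $\xi\in\Lambda_1$, the function $(z\circ e)\restrict u^p_n$ depends only on $x$ and $y\restrict e(\xi)$, and the proof is the same.
\end{proof}

\begin{thm}\label{thm:forcing}
Assume $\CH$ and \eqref{eq:growth}.
Then $\Q$ preserves cofinalities and forces
\[
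  \non(\I_c(\bar\bX))\le\kappa\le\cov(\I_c(\bar\bX)),\qquad
  \non(\I_c(\bar\bY))\le\lambda\le\cov(\I_c(\bar\bY)).
\]
It also forces $\frakd=\aleph_1$ and $\frakc\le((\kappa+\lambda)^{\aleph_0})^V$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:proper} gives the preservation of cofinalities and $\frakd=\aleph_1$.
The bound on $\frakc$ holds because $\Q$ is proper and has size at most $(\kappa+\lambda)^{\aleph_0}$.

Work in the extension.
Each generator \eqref{eq:generator} of $\I_c(\bar\bX)$ is given by a name which is read by some condition in the generic filter.
Supports are countable, so by Lemma~\ref{lem:avoid} the generator contains $g_\xi$ only for a bounded set of $\xi\in\Lambda_0$.
Since $\kappa$ is regular and uncountable, fewer than $\kappa$ members of $\I_c(\bar\bX)$ cannot cover $\{g_\xi:\xi\in\Lambda_0\}$.
This proves both inequalities for $\bar\bX$.
Those for $\bar\bY$ follow in the same way.
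\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) is absolute and symmetric, so it implies (2) and (3) by Proposition~\ref{prop:zfc}.
Suppose that (1) fails, and let $c$ be constantly $1$.
The right side of \eqref{eq:growth} depends only on the earlier systems, so we can recursively choose an infinite $a$ along which \eqref{eq:growth} holds.
Force $\CH$, and apply Theorem~\ref{thm:forcing} to $\bar\bX\restrict a$ and $\bar\bY\restrict a$.
The choice $(\kappa,\lambda)=(\aleph_2,\aleph_1)$ refutes (2), and $(\aleph_1,\aleph_2)$ refutes (3).
\end{proof}

\section{Davies--Rogers measures}

Let $\bar G=\seq{G_n:n<\omega}$ be admissible graphs satisfying \eqref{eq:dr}, and put $c(n)=M_0\cdots M_n$.
A \emph{standard set of rank $n$} is a set
\[
  \{x\in\Omega:x\restrict n=s,\ x(n)\in H\},
\]
where $s\in\prod_{i<n}G_i$ and $H\subseteq G_n$ is nonempty and independent.
It has diameter $2^{-n}$, and $h(2^{-n})=1/c(n)$.
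We need only the following description of the null ideal \cite[Section~2, in particular Lemma~4]{goto-add}.
A set $A$ belongs to $\Nho$ if and only if there are families $\mathcal F_n$ of standard sets of rank $n$ such that
\[
  A\subseteq\limsup_n\bigcup\mathcal F_n,\qquad
  \sum_n\frac{|\mathcal F_n|}{c(n)}<\infty.
\]
The sum can then be taken to be at most $1$.

\begin{lem}\label{lem:sandwich}
$\I(\bar G)\subseteq\Nho\subseteq\I_c(\bar G)$.
\end{lem}

\begin{proof}
For an independent $H\subseteq G_n$, the set $\{x:x(n)\in H\}$ is a union of at most $\prod_{i<n}|G_i|=2^{-n}c(n)$ standard sets of rank $n$.
This gives the first inclusion.
For the second, let $A(n)$ be the union of the at most $c(n)$ independent sets occurring in $\mathcal F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}]
Part (1) follows from Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:zfc} with $\I=\J=\Nho$.

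For (2), we take $\bX_n=\bY_n=G_n$.
The numbers $M_n$, $c(n)$ and $B_n^{R_n}$ are determined by $G_0,\dots,G_{n-1}$.
Choose $G_n\in\mathcal G$ with $\gamma(G_n)>\max\{M_n,B_n^{R_n}\}$.
Since $\chi(G_n)\ge\gamma(G_n)$, both \eqref{eq:dr} and \eqref{eq:growth} hold.
Theorem~\ref{thm:forcing} with $\lambda=\aleph_1$ forces $\frakd=\aleph_1$ and
\[
  \aleph_1\le\non(\Nho)\le\non(\I_c(\bar G))\le\aleph_1,\qquad
  \kappa\le\cov(\I_c(\bar G))\le\cov(\Nho)\le\frakc\le\kappa.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:two-scales}
If $G$ has an induced subgraph $G'$ with $\chi(G')>k$ and $\chi(G)>k|G'|^k$, then $\gamma(G)>k$.
\end{lem}

\begin{proof}
Fix $k$ guesses in $G^k\times G^k$.
Choose $x_0,\dots,x_{k-1}\in G$ successively so that every guess about $x_i$ is wrong for every $y\in(G')^k$.
Each step requires avoiding at most $k|G'|^k$ independent sets.
Then choose $y_0,\dots,y_{k-1}\in G'$ successively, avoiding the at most $k$ independent sets guessed for $y_i$.
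The point $(x,y)$ lies in none of the guesses, so $\gamma(G)>k$ by \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
The vertices of $\KG(3m,m)$ are the $m$-element subsets of a $3m$-element set, and two of them are adjacent when they are disjoint.
Its chromatic number is $m+2$ \cite{lovasz}.
The vertices containing a given point form an independent set, and each vertex lies in a third of these sets.
By averaging, the graph is admissible.

If $k$ divides $m$, then replacing points by blocks of size $m/k$ embeds $\KG(3k,k)$ into $\KG(3m,m)$ as an induced subgraph.
By Lemma~\ref{lem:two-scales}, $\gamma(\KG(3m,m))>k$ for all sufficiently large multiples $m$ of $k$.
Now apply Theorem~\ref{thm:dr}(2).
\end{proof}

In \cite{goto-notes}, the graphs are also required to have independent sets $H(v)\ni v$ such that each vertex lies in $H(v)$ for at least a quarter of the vertices $v$.
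This can be arranged as in \cite[Lemma~13]{goto-add}.
Replace each vertex $A$ of $\KG(3m,m)$ by nonadjacent copies $(A,a)$, $a\in A$, and put $H(A,a)=\{(B,b):a\in B\}$.
The proportion is then a third.
The new graph is admissible, has the same chromatic number and contains the old one, so the preceding proof applies to it.

\begin{rmk}
Theorem~\ref{thm:dr} concerns classes of graphs.
It does not decide an individual measure for which $\gamma(G_n)$ tends to infinity more slowly than \eqref{eq:growth} demands.
For the graphs on spheres originally used by Davies and Rogers, it reduces the problem for the class to a question of finite combinatorics: is $\gamma$ bounded on these graphs?
We have not been able to answer this.
\end{rmk}

\section{Additivity and cofinality}

In this section, $f$ is a gauge, that is, a nondecreasing right-continuous function on $[0,\infty)$ with $f(0)=0$, and $f$ is not doubling.
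Then $f$ is positive on $(0,\infty)$ and
\[
  \limsup_{r\downarrow0}\frac{f(\sqrt8\,r)}{f(\sqrt7\,r)}=\infty,
\]
since a bound on this ratio could be iterated to give the doubling condition.
We follow the idea of Davies and Rogers, using the arc graph of a complete directed graph \cite{harner}.
Its vertices are the pairs $(i,j)$ with $i\ne j$, and $(i,j)$ is adjacent to $(i',j')$ if $j=i'$ or $j'=i$.
Its advantage is that the vectors $e_i-e_j$ realize it in Hilbert space with a fixed gap between adjacent and nonadjacent distances.

We build a tree $T\subseteq(\omega^3)^{<\omega}$ with radii $r_s$, and write
\[
  w_s=f(\sqrt7\,r_s),\qquad W_s=f(\sqrt8\,r_s),\qquad
  t_s=\bigl\lceil W_s/f(\sqrt2\,r_s)\bigr\rceil.
\]
Put $r_\varnothing=1$ and $W=W_\varnothing$.
Given level $n$, choose positive numbers $\varepsilon(s,i,j)$, for $s$ on that level and $i\ne j$, with total sum at most $2^{-n-1}$.
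For each such triple, choose $0<r\le r_s/4$ with
\[
  \frac{f(\sqrt7\,r)}{f(\sqrt8\,r)}\le\frac{\varepsilon(s,i,j)}{2W}.
\]
Put $N=\lceil W/f(\sqrt8\,r)\rceil$, and add the nodes $s\append(i,j,l)$, $l<N$, with radius $r$.
We call $(i,j)$ their \emph{label}.
Since $W\le Nf(\sqrt8\,r)\le2W$, we have
\begin{equation}\label{eq:weights}
  \sum_{|s|=n}w_s\le2^{-n}\quad(n\ge1),\qquad
  \sum_lW_{s\append(i,j,l)}\ge W.
\end{equation}

Take an orthonormal family consisting of vectors $e_{s,i}$ and $e'_s$, for $s\in T$ and $i<\omega$.
For a branch $x$ with $x(n)=(i_n,j_n,l_n)$, put
\[
  \pi(x)=\sum_nr_{x\restrict n}
     \bigl(e_{x\restrict n,\,i_n}-e_{x\restrict n,\,j_n}+e'_{x\restrict(n+1)}\bigr).
\]
If $x$ and $x'$ split at $s$, passing through successors labeled $(i,j)$ and $(i',j')$, then
\[
  \|\pi(x)-\pi(x')\|^2
   =r_s^2\bigl(6-2\langle e_{s,i}-e_{s,j},\,e_{s,i'}-e_{s,j'}\rangle+\theta\bigr),
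  \qquad 0\le\theta\le6\sum_{k\ge1}16^{-k}<1.
\]
The inner product is $-1$ or $-2$ for adjacent labels, and $0$, $1$ or $2$ otherwise.
Therefore
\begin{equation}\label{eq:distance}
  \frac{\|\pi(x)-\pi(x')\|^2}{r_s^2}\in
  \begin{cases}
    [8,11],&\text{if the labels are adjacent},\\
    [2,7],&\text{otherwise}.
  \end{cases}
\end{equation}
In particular, $\pi$ is continuous and injective.

Let $[s]$ be the set of branches through $s$.
For $L\subseteq\omega$, let $C(s,L)$ be the $\pi$-image of the set of $x\in[s]$ whose next label $(i,j)$ has $i\in L$ and $j\notin L$.
No two such labels are adjacent, so \eqref{eq:distance} gives $\diam C(s,L)\le\sqrt7\,r_s$.
By \eqref{eq:weights},
\[
  A_L=\bigcap_n\bigcup_{|s|=n}C(s,L)\in\Nf.
\]

\begin{lem}\label{lem:free}
Let $O_k\subseteq\ell_2$ be open sets with $\sum_kf(\diam O_k)<W$.
There are equivalence relations $\sim_s$ on $\omega$, with at most $2^{t_s}$ classes, which have the following property.
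Whenever $i_s\ne j_s$ and $i_s\sim_sj_s$ for all $s\in T$, some branch $x$ with $\pi(x)\notin\bigcup_kO_k$ takes the label $(i_s,j_s)$ after each of its nodes $s$.
\end{lem}

\begin{proof}
Put $V_k=\pi^{-1}[O_k]$, and discard the empty ones.
Each remaining $V_k$ is open and so has at least two points.
Let $s_k$ be the longest node with $V_k\subseteq[s_k]$.
Call $s$ \emph{free} if
\[
  \sum_{k:\,s\subseteq s_k}f(\diam O_k)<W_s,
  \qquad\text{and}\qquad
  V_k\cap[s]\ne\varnothing\ \Longrightarrow\ s\subseteq s_k.
\]
The root is free.
If $s$ is not free, let $\sim_s$ have a single class.

Let $s$ be free.
If $s_k=s$, then $\diam O_k\ge\sqrt2\,r_s$ by \eqref{eq:distance}, so there are at most $t_s$ such indices $k$.
For each of them, $f(\diam O_k)<W_s$ gives $\diam O_k<\sqrt8\,r_s$.
Hence the successors of $s$ met by $V_k$ have pairwise nonadjacent labels.
If $L_k$ is the set of first entries of these labels, then no second entry belongs to $L_k$.
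Put $i\sim_sj$ if none of these sets $L_k$ separates $i$ from $j$.

Suppose that $i\ne j$ and $i\sim_sj$.
Then no $V_k$ with $s_k=s$ meets a successor labeled $(i,j)$.
All successors with this label therefore satisfy the second requirement for being free.
By \eqref{eq:weights} and $\sum_kf(\diam O_k)<W$, one of them also satisfies the first.
We can thus build a branch of free nodes with the prescribed labels.
It lies in no $V_k$, because $s_k$ would have to extend all its nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $A\in\Nf$.
By right-continuity, $A$ has an open cover as in Lemma~\ref{lem:free}.
Only countably many $L\subseteq\omega$ are unions of $\sim_s$-classes for some $s\in T$.
For any other $L$, we can choose $i_s\in L$ and $j_s\notin L$ with $i_s\sim_sj_s$ for all $s$, and the lemma gives $A_L\nsubseteq A$.
So each null set contains $A_L$ for only countably many $L$.
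It follows that $\add(\Nf)=\aleph_1$ and $\cof(\Nf)\ge\frakc$.
The null $G_\delta$ sets are cofinal, which completes (1).

For (2), let $T'$ be the subtree which, after each node $s$, uses only labels with $i,j\le2^{t_s}$.
It is finitely branching, so the $\pi$-image $K$ of its set of branches is compact.
By the pigeonhole principle and Lemma~\ref{lem:free}, $K$ is not null.

Suppose that $A\subseteq K$ and $0<\Haus^f(A)<\infty$.
Then $\mu(E)=\Haus^f(A\cap E)$ defines a finite Borel measure on $K$.
Choose $\delta>0$ such that the $\delta$-approximation satisfies $\Haus^f_\delta(A)>\frac78\mu(K)$.
A uniformly random $L$ contains $i$ and omits $j$ with probability $\frac14$.
Hence, for each $s\in T'$, there is an $L_s$ with
\[
  \mu(K\cap C(s,L_s))\ge\tfrac14\,\mu(K\cap\pi[[s]]).
\]
For large $n$, the sets $C(s,L_s)$ with $|s|=n$ have diameter at most $\delta$.
The part of $A$ outside them has measure at most $\frac34\mu(K)$.
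By \eqref{eq:weights},
\[
  \Haus^f_\delta(A)\le2^{-n}+\tfrac34\mu(K)
\]
for all large $n$, a contradiction.
Thus $K$ has no subset of finite positive measure, and in particular $\Haus^f(K)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blass}
A.~Blass, Reductions between cardinal characteristics of the continuum,
\emph{Contemp. Math.} 192 (1996), 31--49.

\bibitem{hats}
S.~Butler, M.~T.~Hajiaghayi, R.~D.~Kleinberg and T.~Leighton, Hat guessing games,
\emph{SIAM J. Discrete Math.} 22 (2008), 592--605.

\bibitem{daviesrogers}
R.~O.~Davies and C.~A.~Rogers, The problem of subsets of finite positive measure,
\emph{Bull. London Math. Soc.} 1 (1969), 47--54.

\bibitem{fgks}
A.~Fischer, M.~Goldstern, J.~Kellner and S.~Shelah,
Creature forcing and five cardinal characteristics in Cicho\'n's diagram,
\emph{Arch. Math. Logic} 56 (2017), 1045--1103.

\bibitem{fremlin}
D.~H.~Fremlin, \emph{Measure Theory, Vol.~5: Set-Theoretic Measure Theory},
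Torres Fremlin, Colchester, 2008.

\bibitem{girao}
A.~Gir\~ao, K.~Hendrey, F.~Illingworth, F.~Lehner, L.~Michel, M.~Savery and R.~Steiner,
Chromatic number is not tournament-local,
\emph{J. Combin. Theory Ser. B} 168 (2024), 86--95.

\bibitem{goto-add}
T.~Goto, The additivity of a certain Hausdorff measure can differ from that of the Lebesgue measure,
arXiv:2610.08549, 2026.

\bibitem{goto-notes}
T.~Goto, The Hausdorff measure due to Davies and Rogers and its cardinal invariants,
arXiv:2601.20414, 2026.

\bibitem{harner}
C.~C.~Harner and R.~C.~Entringer, Arc colorings of digraphs,
\emph{J. Combin. Theory Ser. B} 13 (1972), 219--225.

\bibitem{howroyd}
J.~D.~Howroyd, On dimension and on the existence of sets of finite positive Hausdorff measure,
\emph{Proc. London Math. Soc.} (3) 70 (1995), 581--604.

\bibitem{ks-halving}
J.~Kellner and S.~Shelah, Creature forcing and large continuum: the joy of halving,
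\emph{Arch. Math. Logic} 51 (2012), 49--70.

\bibitem{ks-decisive}
J.~Kellner and S.~Shelah, Decisive creatures and large continuum,
\emph{J. Symbolic Logic} 74 (2009), 73--104.

\bibitem{lovasz}
L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy,
\emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{rs}
A.~Ros{\l}anowski and S.~Shelah, Norms on possibilities I: forcing with trees and creatures,
\emph{Mem. Amer. Math. Soc.} 141 (1999), no.~671.

\bibitem{rothberger}
F.~Rothberger, Eine \"Aquivalenz zwischen der Kontinuumhypothese und der Existenz der Lusinschen und Sierpi\'nskischen Mengen,
\emph{Fund. Math.} 30 (1938), 215--217.

\bibitem{zapletal}
J.~Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}
\end{document}
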